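# Convection cells set in at the Onsager temperature: a proof for the two-temperature Ising lattice gas with separated time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that an Ising lattice gas with one cold and one infinitely hot sector carries steady circulating currents. We prove that such currents survive the thermodynamic limit if and only if the cold sector lies below the Onsager temperature. The proof keeps the nearest-neighbour Hamiltonian, the Metropolis rule and the pinned boundary of the simulated model. It requires well separated attempt frequencies and a cold sector that is narrow compared with its length. The limiting flow in the hot sector is obtained explicitly. Its amplitude is an equilibrium quantity, the boundary magnetization of a half plane. If the two sectors exchange particles but do not interact, this amplitude is known in closed form, and convection sets in with the critical exponent 1/2.

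## Introduction

A temperature difference can stir a system in which the particles have neither weight nor momentum. Pleimling, Schmittmann and Zia [1] discovered this in an Ising lattice gas with one sector at temperature $T$ and the other at infinite temperature. They observed a pair of convection cells in simulations at about $0.88$ times the Onsager temperature $T_O$, and they attributed the cells to spontaneous symmetry breaking. Their exact solution of a $2\times2$ lattice cannot test this explanation, since it has a vortex at every finite $T$. Three questions were left open. Do the cells survive in an infinite system? Do they appear exactly at $T_O$? What is their critical behaviour?

Later work has enriched the picture. Li and Pleimling [2] found striped steady states in simulations of the periodic system. Van den Brande, Adachi and Huveneers [3] found arrays of cells under smooth temperature gradients and described them by a macroscopic theory that assumes local equilibrium. The same authors traced the patterns to a linear instability of the mean-field dynamics [4]. The idea that phase separation can act as a battery also appears in the work of Colangeli, De Masi and Presutti [5] on long-range models, including an adiabatic limit. We know of no proof of convection for a large nearest-neighbour system of this kind.

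Here we answer the first two questions in a regime of separated time scales, and the third for a variant of the model. The equal attempt frequencies used in [1] lie outside this regime. Even a rapidly relaxing cold sector poses two difficulties. Its particle number has an unknown non-equilibrium distribution, and the adjacent hot particles form a random wall which the wrong phase might wet. We control the first with an exact sum rule and exclude the second at all $T<T_O$. Below, we specify the model, state the results, give the proof, and close with the problems that remain.

## Model specifications

The sites are $(x,y)$ with $1\le x\le w+W$ and $y\in\mathbb Z_L$, where $L$ is even. A spin $\sigma=+1$ denotes a particle and $\sigma=-1$ a hole. Half of the $N=(w+W)L$ sites are occupied. The cold sector is $V=\{x\le w\}$, and the hot sector $x>w$ ends at a closed wall. A frozen column at $x=0$, the pin, carries $s(y)=+1$ for $1\le y\le L/2$ and $s(y)=-1$ otherwise.

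Write $\eta_y=\sigma(w+1,y)$ for the first hot column. Given $\eta$, the Gibbs measure of the cold sector is

$$
\mu^\eta(\sigma)\propto\exp\Big[K\sum_{\langle vv'\rangle\subset V}\sigma_v\sigma_{v'}+K\sum_y s(y)\sigma(1,y)+\lambda K\sum_y\eta_y\sigma(w,y)\Big].\tag{1}
$$

Here $K=J/4k_BT$, where $J$ is the lattice-gas attraction, and $0\le\lambda\le1$. At $T_O$ we have $\sinh2K=1$. Neighbouring spins are exchanged in continuous time at the following rates:

- $\Gamma\min[1,\mu^\eta(\text{after})/\mu^\eta(\text{before})]$ inside the cold sector;
- $\varepsilon$ across the contact between columns $w$ and $w+1$;
- $1$ inside the hot sector.

The model of [1] has $\lambda=\Gamma=\varepsilon=1$. Setting $\lambda=0$ replaces the hot occupation numbers in the cold energy by $1/2$. The steady state is unique, and $\mathbf E$ denotes its expectation. We will need

$$
M=\sum_{v\in V}\sigma_v,\qquad B=\sum_y\sigma(w,y),\qquad f(y)=\mathbf E\,\sigma(w,y).
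$$

Let $j_x(x,y)$ and $j_y(x,y)$ be the mean particle currents from $(x,y)$ to its right and upper neighbours. Flipping all spins and shifting $y$ by $L/2$ is a symmetry, so $f$ and $\vec j$ are odd under this shift. Since $\vec j$ has no divergence, the stream function $\psi(x,y)=\sum_{x'>x}j_y(x',y)$ satisfies

$$
j_x(x,y)=\psi(x,y)-\psi(x,y-1),\qquad j_y(x,y)=\psi(x-1,y)-\psi(x,y).
$$

It vanishes on the right wall by definition. On the left wall it is both constant and odd, hence zero. A nonzero $\psi$ therefore describes closed circulation in opposite pairs of cells, with nonzero vorticity $\omega=-\nabla^2\psi$.

The amplitude of the flow is defined by an equilibrium problem. Consider the half plane $x\le w$ with fields $\lambda K\eta_y$ on its edge, where the $\eta_y$ are now independent fair signs. An overbar denotes their average. Let $Q_\ell(v)$ consist of the half-plane sites within distance $\ell$ of $v$, in the maximum norm. Let $\langle\cdot\rangle^\pm_{Q}$ be the Gibbs average with all other spins of the half plane fixed to $\pm1$. For $v$ on the edge, set

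$$
m_\lambda(T)=\lim_{\ell\to\infty}\overline{\langle\sigma_v\rangle^+_{Q_\ell(v)}}.\tag{2}
$$

The limit exists by monotonicity. For $\lambda=0$ it is the spontaneous boundary magnetization of the semi-infinite Ising model [6], which McCoy and Wu computed [7]:

$$
m_0(T)=\left(\frac{\cosh2K-\coth2K}{\cosh2K-1}\right)^{1/2},\qquad T<T_O.\tag{3}
$$

## Exact results

**Theorem.** *Fix $0<T<\infty$ and $\lambda\in[0,1]$. Take any sequence of lattices with $w\to\infty$, $w/L\to0$, and $a=W/L$ bounded away from $0$ and $\infty$. Suppose that one of the following holds:*

*(A) $\lambda>0$, $\ \Gamma\ge N^{11}e^{8Kw}$ and $0<\varepsilon\le N^{-11}$;*

*(B) $\lambda=0$, $\ \Gamma\ge\varepsilon N^{11}e^{8Kw}$ and $0<\varepsilon\le1$.*

*Put $m=m_\lambda(T)$ and $\theta=1/(\varepsilon L)$. Then:*

*(i) $0\le m\le m_0(T)$, and $m>0$ if and only if $T<T_O$.*

*(ii) $L^{-1}\sum_y|f(y)-m\,s(y)|\to0$.*

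*(iii) Let $X=(x-w)/L$ and $Y=y/L$. For each $X_0>0$, uniformly on $X\ge X_0$,*

$$
(1+\theta)\,\big[\psi(x,y)-m\,\Psi(X,Y)\big]\to0,
$$

$$
\Psi(X,Y)=-\frac2\pi\sum_{n=1,3,5,\dots}\frac{\cos(2\pi nY)\,\sinh 2\pi n(a-X)}{n\,[\cosh2\pi na+2\pi n\theta\sinh2\pi na]}.\tag{4}
$$

*(iv) If $\varepsilon L\to0$, then $L^{-1}\sum_y|j_x(w,y)/\varepsilon-m\,s(y)/2|\to0$.*

Case (A) with $\lambda=1$ differs from the dynamics of [1] only in the attempt frequencies. By (iv), the dense half of the cold sector emits $\varepsilon L(m/4+o(1))$ particles per unit time, and the dilute half absorbs them. The pin is infinitely far from the contact in the limit, so its influence reaches the contact only through long-range order. In this precise sense the cells are caused by spontaneous symmetry breaking.

In case (B), eq. (3) gives the amplitude at every temperature. It vanishes as $(T_O-T)^{1/2}$, whereas the bulk order parameter has exponent $1/8$. This case allows both $\Gamma=1$ with a weak contact and a full-strength contact, $\varepsilon=1$, with a fast cold sector.

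For $\varepsilon=1$ we have $\theta\to0$. At $\theta=0$, eq. (4) differs by a bounded function from

$$
\frac1\pi\log\big|\tanh\pi(X+iY)\big|.
$$

This is the field of two opposite point vortices, located where the phase boundaries meet the contact. In particular, $\max\psi\to\infty$ for $T<T_O$. The picture agrees with the extended stream function and localized vorticity reported in [1].

Two remarks concern the hypotheses. If $w=O(\log L)$, all the rates may be polynomial in $L$. Also, because the theorem holds along every sequence, its errors are below any given tolerance once $1/w$ and $w/L$ are small enough. For each $T<T_O$, the cells therefore persist in the thermodynamic limit at any sufficiently small *fixed* ratio $w/L$.

## Theoretical considerations

Constants $C,c>0$ depend only on $K$ and the bounds on $a$. We write $z_\pm=\max(\pm z,0)$. The bulk spontaneous magnetization $m^*$ is positive exactly for $T<T_O$. Besides the FKG and Griffiths inequalities and the exponential decay of the zero-field two-point function above $T_O$ [8], we use two published estimates.

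- *Boundary influence* [9]. In a finite Ising ferromagnet with arbitrary external fields, the difference between the values of $\langle\sigma_v\rangle$ under plus and minus boundary conditions is at most its value at zero field.
- *Bounded differences* [10]. Suppose a function of $p$ independent signs changes by at most $b$ when one sign is flipped. Its variance is at most $pb^2/4$, and it exceeds its mean by $t$ with probability at most $\exp(-2t^2/pb^2)$.

### A sum rule

**Lemma 1.** *For all sizes and rates, $\mathbf E[MB]\le2LW$.*

*Proof.* Let $S_r=\sum_y\sigma(w+r,y)$, so that $S_0=B$. Let $U_r=S_r+\dots+S_W$ for $1\le r\le W$. Half filling gives $U_1=-M$. Put $c_1=\varepsilon$ and $c_r=1$ for $r\ge2$.

Only exchanges between columns $w+r-1$ and $w+r$ change $U_r$. They change it by $\pm2$, occur at total rate at most $c_rL$, and produce the drift $c_r(S_{r-1}-S_r)$. The generator applied to $\sum_rU_r^2/c_r$ is thus at most

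$$
2\sum_{r=1}^WU_r(S_{r-1}-S_r)+4LW=-2MB-2\sum_{r=1}^WS_r^2+4LW.
$$

The generator has mean zero in the steady state. ∎

### Splicing configurations

List the sites of $V$ row by row, and regard the list as cyclic. Given $\sigma,\sigma'$ and a cyclic interval $I$, let $\xi$ equal $\sigma$ on $I$ and $\sigma'$ elsewhere. Let $\xi'$ make the opposite choices.

Let $\mu$ be the measure (1), possibly with additional fields. Passing from $(\sigma,\sigma')$ to $(\xi,\xi')$ affects the product of weights only through the bonds leaving $I$. There are at most $2w+2$ of them, and each changes the logarithm by at most $4K$. Hence

$$
\mu(\sigma)\mu(\sigma')\le e^{8K(w+1)}\mu(\xi)\mu(\xi').\tag{5}
$$

**Lemma 2.** *(a) For every possible value $k$ of $M$,*

$$
\mu(M=k)\ge\frac{e^{-8K(w+1)}}{|V|+1}\,\mu(M\ge k)\,\mu(M\le k).
$$

*(b) With $\eta$ frozen and the contact closed, the cold dynamics at any fixed $M$ has relaxation time at most $C|V|^9e^{8Kw}/\Gamma$.*

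Part (b) is a strip version of the surface-order bound of Cancrini, Cesi and Martinelli [11]. We prove it by canonical paths [12], balanced in the spirit of [13] by means of the classical mountain-climbing argument [14].

*Proof.* (a) Take $M(\sigma)\ge k\ge M(\sigma')$, and let $I$ grow from the start of the list. Then $M(\xi)$ moves in steps of $0$ or $\pm2$, so it equals $k$ for some $I$. The triple $(I,\xi,\xi')$ determines $(\sigma,\sigma')$, and there are $|V|+1$ choices of $I$. Now sum (5).

(b) Let $M(\sigma)=M(\sigma')$, with $r>0$ sites of disagreement. Number these sites cyclically, starting at a place where the partial sums $H_0,\dots,H_r$ of $(\sigma-\sigma')/2$ are all nonnegative. Note that $H_0=H_r=0$.

Form a graph on the pairs $(t,t')$ with $H_t=H_{t'}$, joining two pairs if both coordinates differ by one. If $t$ has $u_t$ higher and $d_t$ lower neighbours, the degree of $(t,t')$ is $u_tu_{t'}+d_td_{t'}$. This is odd only at the four corners. So $(0,r)$ is connected to another corner. Since $t'-t$ is even and changes by at most two, a path from $(0,r)$ reaches the diagonal in at most $(r+1)^2$ steps.

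To each pair on this path, assign the configuration equal to $\sigma$ on the disagreement sites $t+1,\dots,t'$ and to $\sigma'$ elsewhere. This gives a sequence of splices $\xi$ leading from $\sigma$ to $\sigma'$ at constant $M$. Successive terms differ by the exchange of one particle and one hole.

To perform such an exchange, join its two sites by a self-avoiding lattice path. Move each hole on the path, in order, backwards through the particles that precede it, until it reaches the starting site or the former position of the previous hole. This takes at most $|V|$ nearest-neighbour steps. Every intermediate configuration $\zeta$ differs from $\xi$ on a set $D$ of at most four sites, so $\mu(\xi)\le C\mu(\zeta)$.

Given $\zeta$, the pair $(\sigma,\sigma')$ is determined by $(I,D,\xi')$, and there are at most $C|V|^6$ choices of $(I,D)$. By (5), the total canonical weight of the pairs routed through $\zeta$ is at most $C|V|^6e^{8Kw}$ times the canonical weight of $\zeta$. Paths have length at most $C|V|^3$, and each step has rate at least $c\Gamma$. The canonical-path bound [12] gives (b). ∎

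Write $\langle\cdot\rangle_c=\mu^\eta(\,\cdot\mid M)$, which is a function of $(\eta,M)$.

**Lemma 3.** *(a) For functions $F$ of the cold spins with $|F|\le1$, we have $\mathbf EF=\mathbf E\langle F\rangle_c+o(1)$, uniformly in $F$.*

*(b) In case (A), the stationary $\eta$ can be coupled to independent fair signs with $o(L)$ expected discrepancies.*

*Proof.* Canonical probabilities are at least $e^{-C|V|}$. By Lemma 2(b), the isolated cold sector is therefore within $o(1)$ of equilibrium, in total variation, after a time $t=CN^{10}e^{8Kw}/\Gamma$.

Run the steady state for this time, using independent Poisson clocks on the bonds. The cold sector evolves as if isolated unless a contact clock rings or, in case (A), a hot clock touching column $w+1$ rings. In both cases this has probability at most $CL/N\to0$. Stationarity gives (a).

Lemma 2(b) with $K=0$ shows that the isolated hot sector equilibrates in time $CN^{10}$. In case (A), a contact clock rings during this time with probability at most $CL/N$. So, up to $o(1)$ in total variation, the hot configuration is uniform given its total spin $-M$.

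Under this law $\eta$ is exchangeable, and the mean of $|\sum_y\eta_y|$ is at most $Lw/W+\sqrt L=o(L)$. Fair signs are also exchangeable, with a sum of order $\sqrt L$. Place the plus signs of both sequences along one uniformly random ordering of the rows. The number of discrepancies is half the absolute difference of the two sums, which proves (b). ∎

Changing one $\eta_y$ changes each probability in (1) by a factor of at most $e^{4K}$. Thus, in logarithms of positive $\mu^\eta$-averages, we may replace the stationary $\eta$ by fair signs at an expected cost $o(L)$. In case (B), $\mu^\eta$ does not depend on $\eta$, and the replacement costs nothing.

### The random wall is not wet

Random boundary conditions were analysed at low temperature in [15]. To reach all $T<T_O$, we combine two known ideas. One is Ding and Zhuang's simultaneous flip of spins and random fields [16]. The other is the dual representation of contour weights used by Pfister and Velenik [17].

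Let $R=\{1,\dots,w\}\times\{1,\dots,p\}$ have a frame of plus spins on its left, top and bottom. On its right column put the fields $h_y=\lambda K\eta_y+g_y$, with fair signs $\eta_y$ and deterministic $g_y$.

**Lemma 4.** *For $T<T_O$ there is $g_0\in(0,1]$, depending only on $K$, such that if all $|g_y|\le g_0$ and $Q_\ell(v)\subset R$, then*

$$
\overline{\big|\langle\sigma_v\rangle_R-\langle\sigma_v\rangle^+_{Q_\ell(v)}\big|}\le Ce^{-c\ell}.
$$

*Both Gibbs averages use the fields $h$.*

*Proof.* Write $Q=Q_\ell(v)$. Reveal the spins outside $Q$, together with the minus clusters that reach outside $Q$ and their neighbours. The unrevealed region has plus boundary conditions. By FKG,

$$
0\le\langle\sigma_v\rangle^+_Q-\langle\sigma_v\rangle_R\le2P,
$$

where $P$ is the probability that $v$ lies in a minus cluster of diameter greater than $\ell$. We bound $P$ after adding the north-east diagonal to every plaquette of the framed rectangle. The diagonals enlarge clusters but carry no energy.

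*Contours.* Let $F$ be the cluster of $v$ together with all sites that it separates from the frame. Let $r$ be the diameter of $F$, and let $I$ be the intersection of $F$ with the right column. Both $F$ and its complement are connected, so the edges leaving $F$ are dual to a simple cycle.

Let $G$ be the dual graph whose vertices are the triangles. Either the cycle lies in $G$ and $I$ is empty, or it passes once through the exterior face and $I$ is an interval. Removing one edge in the first case, or the two exterior edges in the second, leaves a self-avoiding path $\gamma$ in $G$. This path determines $F$.

Give an edge of $G$ the weight $e^{-2K}$ if it crosses a lattice bond, and the weight $1$ if it crosses a diagonal. For $G'\subset G$, let $\Xi(G')$ be the total weight of the even subgraphs of $G'$. Define

$$
q_{G'}(\gamma)=\operatorname{weight}(\gamma)\,\Xi(G'-\gamma)/\Xi(G'),
$$

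where $G'-\gamma$ has the vertices of $\gamma$ deleted.

Now flip all spins in $F$, and reverse the fields on $I$ to obtain $h^I$. This repairs every bond crossed by $\gamma$, and it leaves plus spins at all corners of the triangles on $\gamma$. The last event is increasing, so its probability can only grow if the right column is fixed to plus. With that column fixed, domain walls are the even subgraphs of $G$, and the event forces them to avoid $\gamma$. Writing $Z(h)$ for the partition function of $R$, we obtain

$$
\operatorname{Prob}(F)\le\frac{Z(h^I)}{Z(h)}\,q_G(\gamma).\tag{6}
$$

*Summing over contours.* The union of a path from $b$ to $z$ with a vertex-disjoint even subgraph is a subgraph whose odd vertices are $b$ and $z$. Distinct choices give distinct unions. Hence $\sum_{\gamma:b\to z}q_{G'}(\gamma)$ is at most the Ising two-point function on $G'$ in its high-temperature expansion.

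Contracting the edges of weight $1$ gives a subgraph of the square lattice at the dual coupling, $\tanh K^*=e^{-2K}$. This coupling corresponds to a temperature above $T_O$. By Griffiths' inequality, for some $\tau>0$ and every $G'$,

$$
\sum_{\gamma:b\to z}q_{G'}(\gamma)\le\min\big(1,Ce^{-\tau|b-z|}\big).
$$

Our path runs from some $b$ to some $b'$, stays within distance $r+1$ of $v$, and visits a vertex $z$ with $|b-z|\ge r/2$. Splitting it just after $z$ gives $q_G(\gamma)\le q_G(\gamma_1)\,q_{G-\gamma_1}(\gamma_2)$, where the second factor is absent if $z=b'$. Sum over $\gamma_2$, then over $\gamma_1$, and then over the $O(r^6)$ choices of $b,z,b'$. The result is

$$
\sum_{F:\ \operatorname{diam}F=r}q_G(\gamma)\le Cr^6e^{-\tau r/2}.\tag{7}
$$

*The random fields.* Let $\eta^I$ be $\eta$ with its signs reversed on $I$, and put

$$
\Delta_I=\log Z(\lambda K\eta^I+g)-\log Z(\lambda K\eta+g).
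$$

Since $|I|\le2r$, choosing $g_0\le\tau/32$ gives $Z(h^I)/Z(h)\le e^{\Delta_I+\tau r/8}$.

Conditionally on the signs outside $I$, the variable $\Delta_I$ has mean zero, because it is odd under $\eta\mapsto\eta^I$. One sign changes it by at most $4K$. So $\Delta_I>\tau r/8$ has probability at most $e^{-cr}$. There are $O(r^2)$ possible intervals, and (6) and (7) give

$$
\overline{\operatorname{Prob}(\operatorname{diam}F=r)}\le Cr^2e^{-cr}+Cr^6e^{-\tau r/4}.
$$

Summing over $r>\ell$ completes the proof. ∎

*Proof of (i).* Symmetry gives $\overline{\langle\sigma_v\rangle^-_Q}=-\overline{\langle\sigma_v\rangle^+_Q}$. FKG and the boundary-influence inequality then give $0\le m_\lambda\le m_0$. Griffiths' inequality gives $m_0\le m^*$, so $m_\lambda=0$ for $T\ge T_O$.

Let $T<T_O$, and let $m^{(d)}$ be the limit (2) for a site at distance $d$ from the edge. Apply Lemma 4 with $g=0$ and let $R$ exhaust the half plane. This gives $m^{(d)}\ge m^*-Ce^{-c\ell}$ for $d>\ell$, so $m^{(d)}>0$ for large $d$.

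The conditional mean of a spin is the hyperbolic tangent of its local field, and that field is at most $4K$ in absolute value. A monotone coupling of the plus and minus measures therefore gives

$$
m^{(d)}\ge\frac{K}{\cosh^24K}\,m^{(d+1)}.
$$

Iterating shows that $m=m^{(0)}>0$. ∎

### The contact profile below $T_O$

For a deterministic function $\varphi:\mathbb Z_L\to[-1,1]$, set

$$
A_\varphi=\sum_y\varphi_y\,[\sigma(w,y)-m\,s(y)].
$$

All estimates below are uniform in $\varphi$.

**Lemma 5.** *Let $T<T_O$. (a) There is a function $\alpha(g)$, tending to zero as $g\downarrow0$, such that for each fixed $0<g\le g_0$,*

$$
\mathbf E\big[\log\mu^\eta(e^{gA_\varphi})\big]_+\le g\,\alpha(g)L+o(L).
$$

*(b) Fix $0<\delta<1/4$ and put $M_\delta=\delta m^*wL$. With stationary probability tending to one, both $\mu^\eta(M\ge M_\delta)$ and $\mu^\eta(M\le-M_\delta)$ are at least $e^{-5K\delta L}$.*

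*Proof.* By Lemma 3(b), we may work with fair signs, provided we leave room for an error $o(L)$ in the exponent. Cut $V$ into the rows $1,\dots,p$ with a plus frame and the remaining rows with a minus frame. Let $\nu_p$ be the product of the two Gibbs measures. Counting the altered bonds gives

$$
|\log(\mu^\eta/\nu_p)|\le12Kw+4K|p-L/2|.\tag{8}
$$

Lemma 4 applies to both rectangles, after a global flip for the second.

(a) Take $p=L/2$ and $\ell=\lfloor g^{-1/2}\rfloor$. The quantity $\log\nu_p(e^{gA_\varphi})$ is the integral over $0\le g'\le g$ of the mean of $A_\varphi$ in the added edge field $g'\varphi$. This field changes a magnetization in $Q_\ell$ by at most $(2\ell+1)g$. By Lemma 4, in all but $O(\ell)$ rows the averaged edge magnetization differs from $m\,s(y)$ by at most

$$
\alpha(g)=Ce^{-c\ell}+(2\ell+1)g+\Big(\overline{\langle\sigma_v\rangle^+_{Q_\ell(v)}}-m\Big).
$$

The last term is evaluated on the edge with no added field, and it tends to zero by (2). Thus $\log\nu_p(e^{gA_\varphi})$ has mean at most $g\alpha(g)L+o(L)$. Its variance is at most $4K^2L$ by bounded differences. Together with (8) and $w=o(L)$, this proves (a).

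(b) Take $p=L/2-\lceil\delta L\rceil$. For fixed $\ell$, all but a fraction $o(1)$ of the sites are farther than $\ell$ from the sides of their rectangle. Lemma 4, followed by $\ell\to\infty$, gives

$$
\overline{|\nu_p(M)+2M_\delta|}=o(wL).
$$

Hence $\nu_p(M)\le-\frac32M_\delta$ with probability tending to one. Since $M\ge-wL$, this forces $\nu_p(M\le-M_\delta)\ge\delta m^*/2$. By (8), $\mu^\eta(M\le-M_\delta)\ge e^{-4K\delta L-o(L)}$. The other tail follows from $p=L/2+\lceil\delta L\rceil$. ∎

*Proof of (ii) for $T<T_O$.* Let $0\le\varphi\le1$, take $\delta$ small, and put $g=\sqrt\delta$. Suppose $\eta$ satisfies the bounds of Lemma 5(b), and the cold magnetization has a value $k\ge-M_\delta$. Jensen's inequality, FKG and Lemma 2(a) give, in turn,

$$
e^{-g\langle A_\varphi\rangle_c}\le\frac{\mu^\eta(e^{-gA_\varphi}\mathbf 1_{M\ge k})}{\mu^\eta(M=k)}\le\mu^\eta(e^{-gA_\varphi})\frac{\mu^\eta(M\ge k)}{\mu^\eta(M=k)}\le\mu^\eta(e^{-gA_\varphi})\,e^{5K\delta L+o(L)}.
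$$

The same argument with reversed signs applies when $k\le M_\delta$. The remaining $\eta$ contribute $o(L)$ to the mean, since $|A_\varphi|\le2L$. Put $\rho(\delta)=\alpha(\sqrt\delta)+5K\sqrt\delta$, which tends to zero with $\delta$. Lemma 5(a) yields

$$
\begin{aligned}
\mathbf E\big[(\langle A_\varphi\rangle_c)_-\,;\,M\ge-M_\delta\big]&\le\rho(\delta)L+o(L),\\
\mathbf E\big[(\langle A_\varphi\rangle_c)_+\,;\,M\le M_\delta\big]&\le\rho(\delta)L+o(L).
\end{aligned}\tag{9}
$$

So an excess of cold particles can only raise the contact profile above $m\,s$, and a deficit can only lower it. The sum rule now excludes both deviations.

For $\varphi\equiv1$ we have $A_\varphi=B$. Put $\Phi=\operatorname{sgn}(M)\langle B\rangle_c$. Since $\delta$ is arbitrary, (9) gives $\mathbf E\Phi_-=o(L)$. By Lemmas 1 and 3(a),

$$
\mathbf E\big[|M|\Phi_+\big]=\mathbf E\big[M\langle B\rangle_c\big]+\mathbf E\big[|M|\Phi_-\big]\le2LW+o(wL^2)=o(wL^2).
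$$

It follows that $\mathbf E[\Phi_+;M>M_\delta]=o(L)$ for each fixed $\delta$. On the event $M>M_\delta$, the identity $A_\varphi=B-A_{1-\varphi}$ gives

$$
\langle A_\varphi\rangle_c\le\Phi_++(\langle A_{1-\varphi}\rangle_c)_-.
$$

Use the first line of (9) on this event and the second line on its complement. With Lemma 3(a), we obtain $\mathbf EA_\varphi\le2\rho(\delta)L+o(L)$.

Finally, let $\varphi$ be the indicator of $\{y:f(y)>m\,s(y)\}$. Because $f-m\,s$ is odd under the half shift, $\sum_y|f-m\,s|=2\,\mathbf EA_\varphi$. Letting $\delta\downarrow0$ proves (ii). ∎

### The contact profile at and above $T_O$

*Proof of (ii) for $T\ge T_O$.* Now $m=0$. Take $\varphi=\operatorname{sgn}f$, so that $\sum_y\varphi_y=0$ and $\mathbf EA_\varphi=\sum_y|f(y)|$.

For each pair $(\eta,k)$, add to (1) a uniform field $h$ for which $k$ is a median of $M$. Such a field exists by continuity. Call the resulting measure $\mu_h$. The canonical measure is unchanged, and Lemma 2(a) gives $\mu_h(M=k)\ge e^{-o(L)}$. By Jensen's inequality, for fixed $g>0$,

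$$
g\langle A_\varphi\rangle_c\le\log\mu_h(e^{gA_\varphi})+o(L).
$$

Let $t_y(\eta,h)$ be the plus magnetization at $(w,y)$ in the box $Q_\ell$, with the fields $h$ and $\lambda K\eta$. Let $t^0_\ell$ be its value without fields. Then $t^0_\ell\to m_0=0$ as $\ell\to\infty$.

In an added edge field $g'\varphi$ with $0\le g'\le g$, the magnetization at $(w,y)$ lies between its minus and plus box values. By the boundary-influence inequality, it is within $2t^0_\ell+(2\ell+1)g$ of $t_y$. Integrating over $g'$ gives

$$
\langle A_\varphi\rangle_c\le\sup_h\Big|\sum_y\varphi_yt_y(\eta,h)\Big|+\big[2t^0_\ell+(2\ell+1)g\big]L+o(L).
$$

The function $t_y$ depends on $y$ and $\eta$ only through the pattern $(\eta_{y-\ell},\dots,\eta_{y+\ell})$, and $|t_y|\le1$. The supremum is therefore at most a finite sum, over patterns, of

$$
\Big|\sum_y\varphi_y\mathbf 1\{\text{the pattern occurs at }y\}\Big|.
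$$

For fair signs, each inner sum has mean zero and variance $O(L)$ at fixed $\ell$. By Lemma 3(b), the supremum has stationary mean $o(L)$. In case (B) it vanishes identically. Apply Lemma 3(a), then let $g\downarrow0$ and $\ell\to\infty$. ∎

### The flow

*Proof of (iii) and (iv).* Every exchange involving a hot site is accepted. Hence $u(r,y)=\mathbf E\sigma(w+r,y)$ solves the discrete Laplace equation for $r\ge1$, with conductance $\varepsilon$ on the contact and $u(0,y)=f(y)$. The current on each of these bonds is its conductance times half the drop in $u$.

Let $q=2\pi n/L\in(-\pi,\pi]$ and $\hat f_n=L^{-1}\sum_yf(y)e^{-iqy}$. The zero mode vanishes by symmetry. For $n\ne0$, define $\kappa>0$ by $\sinh(\kappa/2)=|\sin(q/2)|$. The bulk equation and the conditions at the wall and the contact give, for $r\ge1$,

$$
\hat u_n(r)=\hat f_n\,\frac{\cosh\kappa(W+\frac12-r)}{D_n},\qquad D_n=\cosh\kappa(W-\tfrac12)+\frac2\varepsilon\sinh\frac\kappa2\,\sinh\kappa W.
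$$

Summing $j_y=[u(r,y)-u(r,y+1)]/2$ over columns, we find

$$
\psi(w+r,y)=-\frac i2\sum_{n\ne0}\operatorname{sgn}(n)\,\hat f_n\,e^{iq(y+1/2)}\,\frac{\sinh\kappa(W-r)}{D_n}.\tag{10}
$$

For fixed $n$, part (ii) gives $\hat f_n\to2m/(\pi in)$ if $n$ is odd and $\hat f_n\to0$ if $n$ is even. Also $\kappa L\to2\pi|n|$, and $(2/\varepsilon)\sinh(\kappa/2)=2\pi|n|\theta\,(1+o(1))$.

For all $n\ne0$ we have $\kappa\ge c|n|/L$ and $(2/\varepsilon)\sinh(\kappa/2)\ge4\theta$. So the $n$th term of (10), multiplied by $1+\theta$, is at most $Ce^{-c|n|X}$ in modulus. Dominated convergence gives (iii).

The same bounds give $|\hat u_n(1)|\le C\varepsilon L|\hat f_n|$. If $\varepsilon L\to0$, Parseval's identity shows that $L^{-1}\sum_y|u(1,y)|\to0$. Since $j_x(w,y)=\varepsilon[f(y)-u(1,y)]/2$, part (iv) follows from (ii). ∎

## Summary and Outlook

We have shown that, with separated time scales, the two-temperature Ising lattice gas convects in the thermodynamic limit exactly when its cold sector is ordered. The flow in the hot sector is the product of an explicit geometric function and an equilibrium boundary magnetization. For the original Hamiltonian we proved that this magnetization is positive at every $T<T_O$. For non-interacting sectors it is given by the McCoy–Wu formula.

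Some of the analysis applies directly to the simulated rates. The sum rule and eq. (10) hold for all parameters. So does the exact vanishing of $\omega$ on plaquettes inside the hot sector, where the current is a gradient. Moreover, on a fixed lattice the currents are rational functions of $(\Gamma,\varepsilon)$. Whenever the theorem shows them to be nonzero for one choice of rates, they are nonzero for all rates outside an algebraic curve. This argument does not decide the particular point $\Gamma=\varepsilon=1$, and it gives no bound uniform in the size.

The main open problem is the thermodynamic limit at equal rates. The simulations in [2,3] suggest that two system-wide cells then break up into many smaller ones, so some separation of time scales may be necessary for eq. (4). Our exponents in (A) and (B) are surely far from optimal. We have also not treated sectors of equal width, the unpinned system, or the return flow inside the cold sector, whose details depend on its transport coefficients.

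Finally, for $\lambda>0$ we have proved only $0<m_\lambda\le C(T_O-T)^{1/2}$ just below $T_O$. Random surface fields are expected to add logarithmic corrections to the exponent $1/2$ [18]. By the theorem, any such correction will also govern the onset of convection in regime (A).
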